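\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lema}{Lemma}[subsection]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\newtheorem{rmk}[lema]{Remark}
\newtheorem{para}[lema]{}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\II}{\mathbb I}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\bq}{\mathbf q}
\newcommand{\cq}{\check{\mathbf q}}
\newcommand{\ot}{\otimes}
\newcommand{\ib}{\bar\imath}
\newcommand{\jb}{\bar\jmath}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Alt}{Alt}
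\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Twists and cocycles beyond the toral case]
{Twists and cocycles for quantum groups\\ beyond the toral case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia and Gavarini proved that, in finite type and for rational toral data,
deformations by twists and by $2$--cocycles produce the same multiparameter
quantized universal enveloping algebras (MpQUEA's). We determine the Hopf algebras
that arise in both ways when the Cartan matrix is only symmetrizable, the parameters
need not be powers of $q$, and neither the twist nor the cocycle is assumed toral.
For the canonical double they are exactly the MpQUEA's whose multiparameter is trivial
on the kernel of the Cartan matrix. We also classify them for every regular torus, and
prove that the twist is then toral up to gauge equivalence. For the Jimbo--Lusztig
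algebra of finite type there are only finitely many; in type $D_4$ some of them need a
non-toral cocycle. The main tool is a rigidity theorem for monoidal functors between
categories of integrable highest weight modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantized universal enveloping algebra (QUEA) is a Hopf algebra deforming the
enveloping algebra of a Lie algebra $\g$. For a symmetrizable Kac--Moody algebra the
standard QUEA depends on one parameter $q$, and it has many multiparameter relatives
(MpQUEA's). These come from two general constructions. A \emph{twist} conjugates the
coproduct and keeps the algebra; a \emph{$2$--cocycle} conjugates the product and keeps
the coalgebra. In \cite{GG1} they are called \emph{comultiplication twisting} and
\emph{multiplication twisting}. The twists of \cite{Re} and the cocycles of \cite{HPR},
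which produce the usual MpQUEA's, are \emph{toral}: they involve only the Cartan part.

The main theorem of Garc\'ia and Gavarini \cite[Theorem 5.3.1]{GG1} says that the two
constructions give the same Hopf algebras when applied to the canonical double
$U_{\cq}(\g_D)$. It assumes that the Cartan matrix $A$ is of finite type, that the
parameters are rational powers of $q$, and that both deformations are toral. In
\cite{GG2} the same authors treat all symmetrizable matrices over $\kk[[\hbar]]$, again
for toral deformations only. Related toral constructions appear in \cite{HP,MT}. There
are, however, non-toral twists \cite{ESS} and non-toral cocycles \cite{Ma1,Ma2}, and in
this generality the two classes of deformations differ. We determine their intersection,
for every indecomposable symmetrizable $A$ and every $q$ that is not a root of unity.

Our first result (Theorem \ref{thm:double}) removes the three assumptions of \cite{GG1}:
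\begin{quote}\itshape
A Hopf algebra is both a twist deformation and a cocycle deformation of $U_{\cq}(\g_D)$
if and only if it is isomorphic to some $U_\bq(\g_D)$ with $\bq$ trivial on the kernel of
$A$. Both deformations can then be chosen toral.
\end{quote}
Thus all multiparameters occur exactly when $\det A\neq0$.

The second result (Theorem \ref{thm:regular}) concerns an arbitrary \emph{regular} torus,
meaning that simple roots and simple coroots are linearly independent. We list the Hopf
algebras obtained in both ways, and we show that \emph{any twist producing one of them is
gauge equivalent to a toral twist}. The analogous claim for cocycles is false: triality
gives a counterexample for $U_q(\mathfrak{so}_8)$. For the Jimbo--Lusztig algebra of finite
type the list is finite (Corollary \ref{cor:JL}), which also corrects one formula in
\cite{GG1}.

The key step is Theorem \ref{thm:rigid}, which shows that monoidal equivalences between
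categories of integrable highest weight modules are toral when the simple roots are
independent. For autoequivalences in finite type this is due to Neshveyev and Tuset
\cite{NT} (see also \cite{NY}), and the recovery of a finite root datum from its fusion
rules goes back to McMullen \cite{Mc}. In the Kac--Moody case there are no duals and tensor
products have infinite length, so other arguments are needed. We recover the root datum from a
trace identity for the Casimir operator, in the spirit of Vafa \cite{Va}. We then use the
two families of morphisms of Kazhdan and Lusztig \cite{KL}, as \cite{NT} does, together
with leading terms of intertwiners as in \cite{EV}. On the cocycle side we follow the
lifting method of Andruskiewitsch and Schneider \cite{AS2}; Masuoka \cite{Ma1} classified
the corresponding cleft objects under additional hypotheses.

As in \cite{GG1}, a twist lives in a completion of the QUEA, and a twist deformation is a
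Hopf subalgebra of the twisted completion. We require this subalgebra to have the same
completion (Definition \ref{def:twist}). In finite type we show that density alone
suffices; we do not know whether it does in general.

Section 2 introduces the Hopf algebras. Section 3 deals with twists and proves the
rigidity theorem. Section 4 deals with cocycles, and Section 5 compares the two.

\section{Preliminaries}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and
$q\in\kk^\times$ is not a root of unity.

\subsection{Combinatorial data}

\begin{para}\textbf{Root data.}
Fix an indecomposable symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$,
$|I|=n$, and coprime positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. The root lattice
$Q=\bigoplus_i\ZZ\alpha_i$ has positive cone $Q_+$ and carries the form
$(\alpha_i,\alpha_j)=d_ia_{ij}$. The radical of this form is the kernel $Q_0$ of $A$.
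Let $\Aut(A)$ be the group of permutations of $I$ preserving the form. We write $\g$ for
the complex Kac--Moody algebra of $A$ and $W$ for its Weyl group.
\end{para}

\begin{para}\label{par:bichar}\textbf{Bicharacters and multiparameters.}
For a $\kk^\times$--valued bicharacter $\psi$ of an abelian group $X$, put
$\Alt\psi\,(\lambda,\mu)=\psi(\lambda,\mu)/\psi(\mu,\lambda)$. Every alternating
bicharacter has this form, because $\bigwedge^2X\to X\ot X$ is injective and
$\kk^\times$ is divisible.

A \emph{multiparameter} is a matrix $\bq=(q_{ij})$ over $\kk^\times$ with
$q_{ii}=q^{2d_i}$ and $q_{ij}q_{ji}=q^{2d_ia_{ij}}$. We also view it as a bicharacter of
$Q$. The \emph{canonical} one is $\cq=(q^{d_ia_{ij}})$, and the others are its products
with alternating bicharacters.
\end{para}

\subsection{Hopf algebras}

\begin{para}\label{par:hopf}\textbf{Conventions.}
For a Hopf algebra $H$ with antipode $\Sc$, let $G(H)$ be its group of group-like elements
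and $P_g(H)=\{x:\Delta x=x\ot1+g\ot x\}$. On $P_g(H)$ one has $\Sc^2(x)=g^{-1}xg$. A
coalgebra map out of a pointed coalgebra is injective if it is injective on every space
of skew-primitive elements \cite[\S5.4]{Mo}.

Call $x\in P_g(H)$ \emph{raising}, resp.\ \emph{lowering}, if $gxg^{-1}=q^mx$ for an
integer $m>0$, resp.\ $m<0$. A \emph{highest weight module} is an $H$--module generated by
a common eigenvector of $G(H)$ that is killed by all raising elements. It is
\emph{integrable} if all lowering elements act locally nilpotently.

A \emph{cocycle deformation} of $H$ is a Hopf algebra isomorphic to the coalgebra $H$ with
the product $x\cdot_\sigma y=\sigma(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,
\sigma^{-1}(x_{(3)},y_{(3)})$, where $\sigma$ is any normalized Hopf $2$--cocycle. This is
an equivalence relation on Hopf algebras.
\end{para}

\begin{para}\label{par:nichols}\textbf{Nichols ideals.}
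For a matrix $\mathbf p=(p_{ij})$ over $\kk^\times$, let
$\mathcal I_{\mathbf p}\subset\kk\langle X_i:i\in I\rangle$ be the ideal defining the
Nichols algebra of the diagonal braiding $\mathbf p$. It is a $Q_+$--graded coideal with
no terms of height less than $2$. Let $\psi$ be a bicharacter of $Q$ and
$p'_{ij}=p_{ij}\Alt\psi\,(\alpha_j,\alpha_i)$. Then the linear map multiplying each word
$X_{i_1}\cdots X_{i_m}$ by $\prod_{k<l}\psi(\alpha_{i_k},\alpha_{i_l})^{-1}$ sends
$\mathcal I_{\mathbf p'}$ onto $\mathcal I_{\mathbf p}$ \cite[\S3]{AS1}.
\end{para}

\subsection{Multiparameter QUEA's}

\begin{definition}
A \emph{datum} $\D=(\varGamma,K_i,L_i,\chi_i)$ consists of a free abelian group
$\varGamma$ of finite rank, elements $K_i,L_i\in\varGamma$, and characters
$\chi_i\in\widehat\varGamma$ such that $\chi_j(K_i)=q_{ij}=\chi_i(L_j)^{-1}$ for some
multiparameter $\bq$. The MpQUEA $U(\D)$ is generated by $\kk\varGamma$ and elements
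$E_i,F_i$, with relations
\begin{gather*}
gE_ig^{-1}=\chi_i(g)E_i,\qquad gF_ig^{-1}=\chi_i(g)^{-1}F_i,\qquad
[E_i,F_j]=\delta_{ij}(K_i-L_i),\\
p\big((E_i)_i\big)=0\quad(p\in\mathcal I_\bq),\qquad
p\big((F_iL_i^{-1})_i\big)=0\quad(p\in\mathcal I_{(q_{ji}^{-1})}).
\end{gather*}
The elements $g\in\varGamma$ are group-like, $\Delta E_i=E_i\ot1+K_i\ot E_i$ and
$\Delta F_i=F_i\ot L_i+1\ot F_i$.
\end{definition}

These are the algebras of reduced data in \cite{ARS}. When $q$ is transcendental, as in
\cite[\S5]{GG1}, the second line is equivalent to the quantum Serre relations, by
\cite[\S33.1]{Lu} and \S\ref{par:nichols}.

\begin{para}\label{par:regular}\textbf{Regular data and the double.}
Extend $\alpha_i\mapsto\chi_i$ to a homomorphism $\beta\mapsto\chi_\beta$ on $Q$, with
kernel $\Lambda(\D)$. Since $\chi_\beta(K_iL_i^{-1})=q^{2(\alpha_i,\beta)}$, we have
$\Lambda(\D)\subseteq Q_0$. We call $\D$ \emph{regular} if $\Lambda(\D)=0$ and the
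$K_iL_i^{-1}$ are $\ZZ$--independent. By the same formula, every datum is regular when
$\det A\ne0$.

Let $\D_\bq$ be the datum with multiparameter $\bq$ in which the $K_i,L_i$ form a basis of
$\varGamma$. Then $U(\D_\bq)$ is the double $U_\bq(\g_D)$ of \cite{GG1}, up to rescaling
the $E_i$. Adjoining to $\varGamma$ free generators $D_i$ with
$\chi_j(D_i)=q^{\delta_{ij}}$ gives a regular datum $\D^{\,e}_\bq$.
\end{para}

\begin{para}\label{par:graded}\textbf{The graded version.}
Let $\II=I\sqcup\bar I$ be two copies of $I$, and put
\[
g_i=K_i,\quad z_i=E_i,\qquad
g_{\ib}=L_i^{-1},\quad z_{\ib}=F_iL_i^{-1},\quad\chi_{\ib}=\chi_i^{-1}.
\]
Define a symmetric form on $\ZZ^{\II}$ by $(i,j)=d_ia_{ij}=-(\ib,\jb)$ and $(i,\jb)=0$.
Then
\begin{equation}\label{eq:form}
\chi_r(g_r)=q^{(r,r)},\qquad\chi_s(g_r)\chi_r(g_s)=q^{2(r,s)}\qquad(r,s\in\II).
\end{equation}
In particular the pairs $(g_r,\chi_r)$ are distinct, and no $g_r$ or $\chi_r$ is trivial.
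Let $\Hc(\D)$ be the bosonization over $\kk\varGamma$ of the Nichols algebra of the
Yetter--Drinfeld module with basis $z_r$, degrees $g_r$ and characters $\chi_r$. It is
coradically graded. By Masuoka \cite[Proposition 3.9, Theorem 3.10]{Ma2}, $U(\D)$ is a
cocycle deformation of $\Hc(\D)$, through a coalgebra isomorphism fixing $\varGamma$ and
the $z_r$. Hence $U(\D)$ is pointed with group $\varGamma$, and
\begin{equation}\label{eq:prim}
P_g=\kk(1-g)\oplus\textstyle\bigoplus_{g_r=g}\kk z_r .
\end{equation}
By \eqref{eq:form}, the $g_r$ with $r$ in one copy of $I$ are distinct. So the raising
elements are the multiples of the $z_i$, and the lowering ones are the multiples of the
$z_{\ib}$.
\end{para}

\section{Comultiplication twistings}

\subsection{Integrable modules}

\begin{definition}
A \emph{weight datum} $\X=(X,\alpha_i,K_i,L_i)$ consists of an abelian group $X$, written
additively, elements $\alpha_i\in X$, and homomorphisms $K_i,L_i:X\to\kk^\times$ such that:
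\begin{itemize}
\item $K_i(\alpha_j)=q_{ij}=L_j(\alpha_i)^{-1}$ for some multiparameter $\bq$;
\item $K_i(\lambda)/L_i(\lambda)=q^{2d_i\lambda_i}$ for integers $\lambda_i$, called the
\emph{coordinates} of $\lambda\in X$;
\item some $\varrho\in X$ is \emph{strictly dominant}, i.e., all $\varrho_i>0$.
\end{itemize}
Let $X^+$ be the set of \emph{dominant} weights, those with all $\lambda_i\ge0$; it
generates $X$. Let $\Lambda(\X)$ be the kernel of the natural map $Q\to X$. We call $\X$
\emph{straight} if $\Lambda(\X)=0$.

A \emph{weight group} for a datum $\D$ is a subgroup $X\subseteq\widehat\varGamma$ that
separates the points of $\varGamma$, contains the $\alpha_i:=\chi_i$, and becomes a weight
datum by evaluation at the $K_i,L_i$. This weight datum is denoted $\X(\D,X)$.
\end{definition}

An \emph{$\X$--module} is an $X$--graded space with operators $E_i,F_i$ of degrees
$\pm\alpha_i$ satisfying the relations above, where $K_i,L_i$ act through the grading.
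Tensor products are defined by the formulas for $\Delta$. We use the following known facts,
both for $\X$--modules and for $U(\D)$--modules.

\begin{prop}[{\cite[\S4]{ARS}, \cite{Ta}}]\label{prop:rep}
An integrable highest weight module of highest weight $\lambda$ exists if and only if
$\lambda$ has coordinates in $\ZZ_{\ge0}$. It is then unique and simple; call it
$V_\lambda$, with generator $v_\lambda$. It has the Weyl--Kac character, and
\[
V_\lambda\ot V_\mu\cong\textstyle\bigoplus_{\beta\in Q_+}
V_{\lambda+\mu-\beta}^{\oplus m_\beta}.
\]
Here $m_\beta$ is the multiplicity of $L(\tilde\lambda+\tilde\mu-\beta)$ in the
$\g$--module $L(\tilde\lambda)\ot L(\tilde\mu)$, where $\tilde\lambda,\tilde\mu$ are
weights of $\g$ with the same coordinates as $\lambda,\mu$.
\end{prop}

The references assume that the simple roots are independent, and \cite{ARS} allows any
abelian group, for instance $\Hom(X,\kk^\times)$. The general case follows by adjoining
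the $D_i$. Indeed, the universal integrable highest weight modules and their tensor
products are $Q$--graded. A graded simple highest weight module is simple, since every
nonzero submodule contains a vector killed by all $E_i$, and the homogeneous components of
that vector are also killed by all $E_i$.

Let $\Oc(\X)$ be the monoidal category of direct sums of the $V_\lambda$, $\lambda\in X^+$.
We often use the following consequence of the proposition: if exactly $p\geq1$ of the
weights $\lambda^1,\dots,\lambda^m$ have positive $i$-th coordinate, then
$\beta=\alpha_i$ contributes $p-1$ summands $V_{\lambda^1+\dots+\lambda^m-\alpha_i}$ to
$V_{\lambda^1}\ot\dots\ot V_{\lambda^m}$.

\begin{lema}\label{lem:strict}
Let $S$ be a set of dominant weights closed under taking constituents of tensor products.
If some element of $S$ has a nonzero coordinate, then $S$ contains a strictly dominant
weight.
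\end{lema}

\begin{proof}
The set $S$ is closed under addition. If $\lambda\in S$ and $\lambda_i>0$, then
$2\lambda-\alpha_i\in S$ has positive $j$-th coordinate whenever $a_{ji}<0$. Now use that
$A$ is indecomposable.
\end{proof}

\begin{lema}\label{lem:faithful}
If $X$ is a weight group for $\D$, then $U=U(\D)$ acts faithfully on
$M=\bigoplus_{\lambda\in X^+}V_\lambda$.
\end{lema}

\begin{proof}
The annihilator $J$ of $M$ kills $M\ot M$ and $V_0$, so it is a coideal. If $J\neq0$, it
contains a nonzero skew-primitive element. Multiplying by a group-like and decomposing
under conjugation by $\varGamma$, we see from \eqref{eq:prim} that $J$ contains some $z_r$,
or some $1-g$ with $g\ne1$. But $z_r$ acts nontrivially on $V_\varrho$, and $X^+$
separates the points of $\varGamma$.
\end{proof}

The next invariant comes from the universal grading, or chain group (cf.\ \cite{Mu}).

\begin{lema}\label{lem:chain}
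If $\Oc(\X)$ and $\Oc(\X')$ are equivalent as $\kk$--linear monoidal categories, then
$Q_0/\Lambda(\X)\cong Q_0/\Lambda(\X')$.
\end{lema}

\begin{proof}
By a grading we mean a map from $X^+$ to an abelian group with
$\deg\nu=\deg\lambda+\deg\mu$ whenever $V_\nu$ occurs in $V_\lambda\ot V_\mu$. A grading is
additive, so it extends to $X$. It kills each $\alpha_i$, because $V_{2\varrho-\alpha_i}$
occurs in $V_\varrho\ot V_\varrho$. Conversely, $X\to X/\sum_i\ZZ\alpha_i$ is a grading.
The object $V_\lambda$ is invertible if and only if all $\lambda_i$ vanish. So the
invertible objects that have degree zero in every grading are the $V_\beta$ with
$\beta\in Q_0$. Under $\ot$ they form the group $Q_0/\Lambda(\X)$.
\end{proof}

\subsection{Twists}

Let $X$ be a weight group for $\D$, and $\Oc=\Oc(\X(\D,X))$. The completion
$\widehat U_X=\prod_{\lambda\in X^+}\End_\kk(V_\lambda)$ acts naturally on all objects of
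$\Oc$, and it contains $U(\D)$ by Lemma \ref{lem:faithful}. For $u\in\widehat U_X$, let
$\Delta(u)$ be its action on tensor products and $\epsilon(u)$ its action on $V_0$.

A \emph{twist} is a natural family of linear automorphisms $\F_{M,N}$ of $M\ot N$, for
$M,N\in\Oc$, which is the identity if $M$ or $N$ is $V_0$ and satisfies
\[
(\F_{M,N}\ot1)\F_{M\ot N,P}=(1\ot\F_{N,P})\F_{M,N\ot P}.
\]
Thus twists are the monoidal structures on the forgetful functor. Two twists are
\emph{gauge equivalent} if these monoidal functors are isomorphic, that is, if
$\F'=(u\ot u)\F\Delta(u)^{-1}$ for an invertible $u\in\widehat U_X$. Put
$\Delta^\F=\F\Delta(\,\cdot\,)\F^{-1}$. A bicharacter $\psi$ of $X$ defines the
\emph{toral} twist $\F_\psi$, which acts on $M_\lambda\ot N_\mu$ by $\psi(\lambda,\mu)$.
The twists used in \cite{Re,GG1} act on weight vectors in this way.

\begin{definition}\label{def:twist}
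A Hopf algebra $H$ is a \emph{twist deformation} of $U(\D)$ if there are a weight group
$X$, a twist $\F$, and an injective algebra map $\iota:H\to\widehat U_X$ with
$\Delta^\F\iota=(\iota\ot\iota)\Delta_H$ and $\epsilon\iota=\epsilon_H$, such that:
\begin{itemize}
\item[(T1)] the $V_\lambda$ are simple and pairwise non-isomorphic as $H$--modules;
\item[(T2)] up to isomorphism, they are exactly the simple integrable highest weight
$H$--modules with highest weight in some subgroup $Y$ of characters of $G(H)$.
\end{itemize}
The deformation is \emph{toral} if $\F$ is toral.
\end{definition}

Condition (T1) expresses that $H$ is dense in $\widehat U_X$. Condition (T2) says that
$\widehat U_X$ is also the completion of $H$. Restriction along $\iota$ is a monoidal
functor $\iota^*$, with structure maps
$\F_{M,N}:\iota^*(M\ot N)\to\iota^*M\ot\iota^*N$.

\begin{para}\label{par:toral}\textbf{Toral twisting.}
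The following is the change of generators of \cite{GG1}, written for modules. Let $\X$ be a
weight datum, $\psi$ a bicharacter of $X$, and $\phi=\Alt\psi$. Define a weight datum
$\X^\psi=(X,\alpha_i,K_i^\psi,L_i^\psi)$, with the same coordinates, by
\[
K_i^\psi(\lambda)=\phi(\lambda,\alpha_i)K_i(\lambda),\qquad
L_i^\psi(\lambda)=\phi(\lambda,\alpha_i)L_i(\lambda).
\]
On a vector $v$ of weight $\lambda$ in an $\X$--module, put
\[
E_i^\psi v=\psi(\alpha_i,\lambda)^{-1}E_iv,\qquad
F_i^\psi v=\psi(\lambda-\alpha_i,\alpha_i)F_iv .
\]
The vectors $E_i^\psi F_j^\psi v$ and $F_j^\psi E_i^\psi v$ differ from the untwisted ones
by the same factor $\psi(\lambda-\alpha_j,\alpha_j)/\psi(\alpha_i,\lambda-\alpha_j)$. For
$i=j$ this factor is $\phi(\lambda,\alpha_i)$. Hence
$[E_i^\psi,F_j^\psi]=\delta_{ij}(K_i^\psi-L_i^\psi)$. Words in the $E_i^\psi$, and words in
the $F_i^\psi(L_i^\psi)^{-1}$, are rescaled as in \S\ref{par:nichols}, up to factors
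depending only on their degree and on $\lambda$. So the new operators define an
$\X^\psi$--module. Moreover,
\begin{align*}
\Delta^{\F_\psi}(E_i)&=E_i\ot\psi(\alpha_i,\cdot)+K_i\,\psi(\cdot,\alpha_i)\ot E_i,\\
\Delta^{\F_\psi}(F_i)&=F_i\ot L_i\,\psi(\alpha_i,\cdot)^{-1}+\psi(\cdot,\alpha_i)^{-1}\ot F_i .
\end{align*}
It follows that $\Delta^{\F_\psi}(E_i^\psi)=E_i^\psi\ot1+K_i^\psi\ot E_i^\psi$ and
$\Delta^{\F_\psi}(F_i^\psi)=F_i^\psi\ot L_i^\psi+1\ot F_i^\psi$. We obtain an isomorphism
of monoidal categories
\[
\Phi_\psi:\Oc(\X)\to\Oc(\X^\psi)
\]
with structure maps $\F_\psi$ and inverse $\Phi_{\psi^{-1}}$.
\end{para}

\begin{prop}\label{prop:toral}
Let $X,X'$ be weight groups for $\D,\D'$. If $\X(\D,X)^\psi\cong\X(\D',X')$ for some
bicharacter $\psi$, then $U(\D')$ is a toral twist deformation of $U(\D)$.
\end{prop}

\begin{proof}
The functor $\Phi_\psi$ makes $U(\D')$ act on each $V_\lambda$, and this defines $\iota$.
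It is injective by Lemma \ref{lem:faithful}, and (T1), (T2) hold with $Y=X'$.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{thm:rigid}
Let $\X,\X'$ be straight weight data. Let $\Phi:\Oc(\X)\to\Oc(\X')$ be a $\kk$--linear
monoidal functor that preserves direct sums and sends the $V_\lambda$ to pairwise
non-isomorphic simple objects. Then there are $\pi\in\Aut(A)$ and an injective homomorphism
$f:X\to X'$ such that
\[
\Phi(V_\lambda)\cong V'_{f(\lambda)},\qquad f(\alpha_i)=\alpha'_{\pi i},\qquad
f(\lambda)_{\pi i}=\lambda_i .
\]
Relabel $\X'$ by $\pi$ and restrict it to $f(X)\cong X$. Then $\X'=\X^\psi$ for some
bicharacter $\psi$, and $\Phi$ is monoidally isomorphic to $\Phi_\psi$.
\end{theorem}

We first show that the fusion rules determine the Casimir eigenvalues. Let $\X$ be
straight. The multiplicity $N(\lambda^1,\dots,\lambda^m;\nu)$ of $V_\nu$ in
$V_{\lambda^1}\ot\dots\ot V_{\lambda^m}$ is then finite. Call $C:X^+\to\QQ$ a
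\emph{Casimir function} if, for all $\lambda,\mu,\eta,\nu\in X^+$,
\begin{multline}\label{eq:casimir}
N(\lambda,\mu,\eta;\nu)\big(C(\nu)+C(\lambda)+C(\mu)+C(\eta)\big)\\
=\sum_{\rm cyc}\ \sum_{\xi\in X^+}N(\lambda,\mu;\xi)\,N(\xi,\eta;\nu)\,C(\xi).
\end{multline}
The outer sum runs over the cyclic permutations of $(\lambda,\mu,\eta)$, and the inner sum
is finite. Since the $\alpha_i$ are independent, we can choose a symmetric biadditive map
$B_X:X\times X\to\QQ$ with $B_X(\lambda,\alpha_i)=d_i\lambda_i$, and an additive map
$\ell_X:X\to\QQ$ with $\ell_X(\alpha_i)=2d_i$. Put
$C_X(\lambda)=B_X(\lambda,\lambda)+\ell_X(\lambda)$.

\begin{lema}\label{lem:casimir}
\leavevmode
\begin{itemize}
\item[(a)] $C_X$ is a Casimir function. If $\zeta$ and $\zeta-\beta$ are dominant and
$0\ne\beta\in Q_+$, then $C_X(\zeta-\beta)<C_X(\zeta)$.
\item[(b)] Every Casimir function has the form $B(\lambda,\lambda)+\ell(\lambda)$ with $B$
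symmetric biadditive and $\ell$ additive. There is $c\in\QQ$ with
$B(\lambda,\alpha_i)=c\,d_i\lambda_i$ and $\ell(\alpha_i)=2c\,d_i$ for all $i$.
\item[(c)] If $A$ is not of finite type, then $C_X$ is unbounded below on the constituents
of $V_\varrho\ot V_\varrho$.
\end{itemize}
\end{lema}

\begin{proof}
For $\nu=\lambda+\mu+\eta$, identity \eqref{eq:casimir} reads
\begin{equation}\label{eq:top}
C(\lambda+\mu+\eta)+C(\lambda)+C(\mu)+C(\eta)=C(\lambda+\mu)+C(\mu+\eta)+C(\eta+\lambda).
\end{equation}

(a) The function $C_X$ satisfies \eqref{eq:top}. Subtract $N(\lambda,\mu,\eta;\nu)$ times
\eqref{eq:top} from \eqref{eq:casimir}. Only differences $C_X(\zeta-\beta)-C_X(\zeta)$
remain, and these equal the corresponding differences of eigenvalues of the Casimir operator
$\Omega$ of $\g$ \cite[Ch.~2]{Ka}. So it suffices to check \eqref{eq:casimir} for $\g$. On a
triple tensor product of integrable highest weight modules one has
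\[
\Omega_{123}+\Omega_1+\Omega_2+\Omega_3=\Omega_{12}+\Omega_{23}+\Omega_{13},
\]
where the subscripts indicate the factors on which $\Omega$ acts diagonally. Taking the
trace on a multiplicity space gives \eqref{eq:casimir}. Finally,
$C_X(\zeta)-C_X(\zeta-\beta)=B_X(\zeta+(\zeta-\beta),\beta)+\ell_X(\beta)>0$.

(b) By \eqref{eq:top}, the map $2B(\lambda,\mu):=C(\lambda+\mu)-C(\lambda)-C(\mu)$ is
biadditive on $X^+$, and $\ell(\lambda):=C(\lambda)-B(\lambda,\lambda)$ is additive. Both
extend to $X$, and so does $C$. Then
\[
C(\zeta-\alpha_i)-C(\zeta)=C(-\alpha_i)-2B(\zeta,\alpha_i).
\]
Take $\lambda,\mu$ strictly dominant, $\zeta=\lambda+\mu+\eta$ and $\nu=\zeta-\alpha_i$.
Subtract $N(\lambda,\mu,\eta;\nu)$ times \eqref{eq:top} from \eqref{eq:casimir}. If
$\eta_i>0$, the multiplicity is $2$, and we get
\[
2\big(C(-\alpha_i)-2B(\zeta,\alpha_i)\big)=3C(-\alpha_i)-4B(\zeta,\alpha_i).
\]
Thus $C(-\alpha_i)=0$. If $\eta_i=0$, the multiplicity is $1$, and we get
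\[
C(-\alpha_i)-2B(\zeta,\alpha_i)=C(-\alpha_i)-2B(\lambda+\mu,\alpha_i).
\]
Thus $B(\eta,\alpha_i)=0$ for dominant $\eta$ with $\eta_i=0$. The weight
$2\varrho-\varrho_i\alpha_i$ has zero $i$-th coordinate, and its other coordinates are
positive. Adding large multiples of it shows that $B(\eta,\alpha_i)=0$ for every
$\eta\in X$ with $\eta_i=0$. For $\eta=2\lambda-\lambda_i\alpha_i$ this gives
$B(\lambda,\alpha_i)=c_i\lambda_i$, with $c_i=B(\alpha_i,\alpha_i)/2$. Symmetry gives
$c_ia_{ij}=c_ja_{ji}$, so $c_i=c\,d_i$ by indecomposability. Now $C(-\alpha_i)=0$ gives
$\ell(\alpha_i)=2c\,d_i$.

(c) The module $L(\tilde\varrho)\ot L(\tilde\varrho)$ has a positive definite
contravariant Hermitian form \cite[Theorem 11.7]{Ka}. Its isotypic components are
orthogonal, and $\frac12(\Omega_{12}-\Omega_1-\Omega_2)$ acts on each by a scalar. The
diagonal matrix entry of this operator at a unit vector
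$v_{\tilde\varrho}\ot v_{w\tilde\varrho}$, $w\in W$, is $(\tilde\varrho,w\tilde\varrho)$.
This number is therefore a convex combination of those scalars. It is at most
$(\tilde\varrho,\tilde\varrho)-\operatorname{ht}(\tilde\varrho-w\tilde\varrho)$, which is
unbounded below because the orbit $W\tilde\varrho$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Define $f:X^+\to X'^+$ by $\Phi(V_\lambda)\cong V'_{f(\lambda)}$. It is injective and
preserves multiplicities, and its image is closed under taking constituents. Since
$V_\varrho\ot V_\varrho$ is not simple, $f(\varrho)$ has a nonzero coordinate.

\smallskip\noindent\emph{Step 1: $f$ is additive.}
The function $C=C_{X'}\circ f$ is a Casimir function on $X^+$. Let $c$ be its constant from
Lemma \ref{lem:casimir}(b). Then $C-c\,C_X$ is constant on the constituents of any
$V_\lambda\ot V_\mu$. By Lemma \ref{lem:casimir}(a) for $\X'$, the function $c\,C_X$
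therefore has a unique maximum on these constituents, attained at the $\nu$ with
$f(\nu)=f(\lambda)+f(\mu)$. As $V_\varrho\ot V_\varrho$ has non-isomorphic constituents,
$c\neq0$.

Suppose $c<0$. By Lemma \ref{lem:casimir}(c), $A$ is of finite type. Let
$V_{\varrho^*}$ be the dual of $V_\varrho$. The constituents of
$V_\varrho\ot V_{\varrho^*}$ are dominant elements of $Q$, so they lie in $Q_+$, and $0$ is
one of them. By Lemma \ref{lem:casimir}(a), $C_X$ is minimal at $0$. Hence
$f(\varrho)+f(\varrho^*)=f(0)=0$, and all coordinates of $f(\varrho)$ vanish. This is a
contradiction. So $c>0$, the maximum is attained at $\lambda+\mu$, and $f$ is additive. It
extends to an injective homomorphism $X\to X'$.

\smallskip\noindent\emph{Step 2: roots and coordinates.}
The differences $\lambda+\mu-\nu$ with $N(\lambda,\mu;\nu)\neq0$ generate the monoid
$Q_+$. By Lemma \ref{lem:strict}, $f(X^+)$ contains a strictly dominant weight. So the
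images of these differences generate the monoid $Q_+\subset X'$. Thus $f$ is an isomorphism
between the two monoids, and $f(\alpha_i)=\alpha'_{\pi i}$ for a permutation $\pi$.
Lemma \ref{lem:casimir}(b) gives
\[
d_{\pi i}\,f(\lambda)_{\pi i}=B_{X'}(f\lambda,f\alpha_i)=c\,d_i\lambda_i .
\]
For $\lambda=\alpha_i$ we get $d_{\pi i}=c\,d_i$. Taking the product over $i$ gives $c=1$.
Hence $f(\lambda)_{\pi i}=\lambda_i$ and $\pi\in\Aut(A)$. From now on we assume that
$X'=X$, $f=\id$ and $\pi=\id$.

\smallskip\noindent\emph{Step 3: Cartan components.}
Fix isomorphisms $\Phi(V_\lambda)\cong V'_\lambda$. Using these and the monoidal structure
of $\Phi$, each morphism $u$ between tensor products of simple objects gives a morphism
$\Phi[u]$ between the corresponding primed objects. This assignment is linear and respects
composition and tensor products.

Let $T_{\lambda,\mu}:V_{\lambda+\mu}\to V_\lambda\ot V_\mu$ send $v_{\lambda+\mu}$ to
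$v_\lambda\ot v_\mu$. By multiplicity one,
$\Phi[T_{\lambda,\mu}]=t(\lambda,\mu)T'_{\lambda,\mu}$ with
$t(\lambda,\mu)\in\kk^\times$. Since the maps $T$ are coassociative, $t$ is a $2$--cocycle
on the monoid $X^+$. Its commutator $t(\lambda,\mu)/t(\mu,\lambda)$ extends to an
alternating bicharacter of $X$, which equals $\Alt\psi$ for some $\psi$. Replace $\Phi$ by
$\Phi_{\psi^{-1}}\Phi$. This divides $t$ by $\psi$, so $t$ becomes symmetric. It remains to
prove that now $\X'=\X$ and $\Phi\cong\id$.

A symmetric $t$ defines a commutative cancellative monoid, whose group of fractions is an
abelian extension of $X$ by $\kk^\times$. This extension splits, as $\kk^\times$ is
divisible. So $t$ is a coboundary, and after rescaling our isomorphisms we have
$\Phi[T_{\lambda,\mu}]=T'_{\lambda,\mu}$.

\smallskip\noindent\emph{Step 4: $\X'=\X$.}
Fix $i$ and put $h=K_i-L_i$, a function on $X$ that is nonzero on strictly dominant
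weights. For strictly dominant $\lambda,\mu$ define
$R^i_{\lambda,\mu}:V_{\lambda+\mu-\alpha_i}\to V_\lambda\ot V_\mu$ by
\[
v_{\lambda+\mu-\alpha_i}\longmapsto v_\lambda\ot F_iv_\mu
-\frac{K_i(\lambda)h(\mu)}{h(\lambda)}\,F_iv_\lambda\ot v_\mu .
\]
By multiplicity one, $\Phi[R^i_{\lambda,\mu}]=s(\lambda,\mu)R'^{\,i}_{\lambda,\mu}$ with
$s(\lambda,\mu)\neq0$. For strictly dominant $\lambda,\mu,\nu$ consider the following four
morphisms from $V_{\lambda+\mu+\nu-\alpha_i}$ to $V_\lambda\ot V_\mu\ot V_\nu$:
\begin{align*}
u_1&=(R^i_{\lambda,\mu}\ot1)T_{\lambda+\mu-\alpha_i,\nu},&
u_2&=(T_{\lambda,\mu}\ot1)R^i_{\lambda+\mu,\nu},\\
u_3&=(1\ot R^i_{\mu,\nu})T_{\lambda,\mu+\nu-\alpha_i},&
u_4&=(1\ot T_{\mu,\nu})R^i_{\lambda,\mu+\nu}.
\end{align*}
Let $e_k$ be $v_\lambda\ot v_\mu\ot v_\nu$ with $F_i$ applied in the $k$-th factor. Since
$E_ie_1\ne0$, such a morphism is determined by the image of the highest weight vector
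modulo $e_1$. These images are, respectively,
\[
e_2,\qquad e_3-\frac{K_i(\lambda+\mu)h(\nu)}{h(\lambda+\mu)}\,e_2,\qquad
e_3-\frac{K_i(\mu)h(\nu)}{h(\mu)}\,e_2,\qquad e_3+L_i(\nu)\,e_2 .
\]
So $u_1,u_2$ are linearly independent, $u_3\in u_2+\kk u_1$, and
\[
u_4=u_2+\frac{h(\lambda+\mu+\nu)}{h(\lambda+\mu)}\,u_1 .
\]
The same relations hold for $\X'$. Apply $\Phi$ and compare the coefficients of $u'_2$.
This gives
\[
s(\mu,\nu)=s(\lambda+\mu,\nu)=s(\lambda,\mu+\nu).
\]
The first equality, with $\lambda$ and $\mu$ interchanged, shows that $s$ is independent of
its first argument. The second then shows, in the same way, that $s$ is a constant $s_i$.

As $\X$ and $\X'$ have the same coordinates, $K'_i=\kappa K_i$ and $L'_i=\kappa L_i$ for a
character $\kappa$ of $X$. So $h'=\kappa h$. Comparing the coefficients of $u_1'$ in the
formula for $u_4$ gives $\kappa(\nu)=1$. Strictly dominant weights generate $X$, hence
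$\kappa=1$ and $\X'=\X$.

Rescaling our isomorphisms by a character $e$ of $X$ does not affect the $\Phi[T]$, and it
multiplies $s_i$ by $e(\alpha_i)$. Since $\X$ is straight, we may assume that all $s_i=1$.

\smallskip\noindent\emph{Step 5: $\Phi\cong\id$.}
Call a morphism $u$ \emph{fixed} if $\Phi[u]=u$. All $T_{\lambda,\mu}$ and
$R^i_{\lambda,\mu}$ are fixed. So is the unique left inverse $P_{\lambda,\mu}$ of
$T_{\lambda,\mu}$. It suffices to show that every $u:V_\nu\to V_\lambda\ot V_\mu$ is fixed.
Indeed, the images of such morphisms span $V_\lambda\ot V_\mu$, so the natural isomorphism
$\Phi\cong\id$ given by our isomorphisms will be monoidal.

Define the leading term $\langle u\rangle\in V_\mu$ by
\[
u(v_\nu)=v_\lambda\ot\langle u\rangle+(\text{terms of lower weight in the first factor}).
\]
If $u\neq0$, a component of $u(v_\nu)$ of maximal weight in the first factor is killed by
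every $E_i\ot1$, so that weight is $\lambda$. Thus $u\mapsto\langle u\rangle$ is injective.
Now put
\[
\mathsf S_\xi u=(P_{\xi,\lambda}\ot1)(1\ot u)T_{\xi,\nu},\qquad
\mathsf F_iu=(P_{\varrho,\lambda}\ot1)(1\ot u)R^i_{\varrho,\nu},
\]
for $\xi\in X^+$ and, in the second case, for strictly dominant $\nu$. The formulas for
$T$, $R^i$ and $\Delta F_i$ give
\[
\langle\mathsf S_\xi u\rangle=\langle u\rangle,\qquad
\langle\mathsf F_iu\rangle=F_i\langle u\rangle .
\]
Both operations commute with $\Phi[\,\cdot\,]$, and $\mathsf S_\xi$ is injective.

Let $w=F_{i_1}\cdots F_{i_m}v_\mu$, of weight $\gamma$. We claim that there is
$\lambda_w\in X^+$ such that, for every $\lambda\in\lambda_w+X^+$, the vector $w$ is the
leading term of a fixed morphism $V_{\lambda+\gamma}\to V_\lambda\ot V_\mu$. For $m=0$ take
$T_{\lambda,\mu}$. For the inductive step, apply $\mathsf S_\varrho$ to make the source
strictly dominant, then $\mathsf F_i$, and then any $\mathsf S_\xi$.

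For arbitrary $u$, the vector $\langle u\rangle$ is a finite linear combination of such
vectors $w$. Hence, for large $k$, the morphism $\mathsf S_{k\varrho}u$ has the same
leading term as a linear combination of fixed morphisms, and so it is fixed. As
$\mathsf S_{k\varrho}$ is injective, $u$ is fixed.
\end{proof}

\section{Multiplication twistings}

\subsection{Arbitrary cocycles}

We keep the notation of \S\ref{par:graded}.

\begin{lema}\label{lem:lifting}
Let $H$ be a cocycle deformation of $U(\D)$. Then $G(H)=\varGamma$. There are an
alternating bicharacter $b$ of $\varGamma$ and elements $z_r\in P_{g_r}(H)$, $r\in\II$, with
the following properties, where $\chi'_r=\chi_r\,b(\cdot,g_r)$.
\begin{itemize}
\item[(a)] $H$ is generated by $\varGamma$ and the $z_r$, formula \eqref{eq:prim} holds in
$H$, and $gz_rg^{-1}=\chi'_r(g)z_r$ for $g\in\varGamma$.
\item[(b)] Each of the families $(z_i)$ and $(z_{\ib})$ satisfies the Nichols relations for
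the braiding $\chi'_s(g_r)$.
\item[(c)] $z_iz_{\jb}-\chi'_{\jb}(g_i)z_{\jb}z_i=c_{ij}(1-g_ig_{\jb})$, where
$c_{ij}\in\kk$ vanishes unless $\chi'_i\chi'_{\jb}=1$. The matrix $(c_{ij})$ has at most one
nonzero entry in each row and each column.
\end{itemize}
\end{lema}

\begin{proof}
(a) We may write $H$ as the deformation of $\Hc(\D)$ by a cocycle $\sigma$. The coradical
filtration and the product of $\varGamma$ are unchanged. The top degree component of
$x\cdot_\sigma y$ involves only the restriction $\sigma_0$ of $\sigma$ to
$\varGamma\times\varGamma$. So $\operatorname{gr}H$ is the deformation of $\Hc(\D)$ by the
pull-back of $\sigma_0$. Put $b(g,g')=\sigma_0(g,g')/\sigma_0(g',g)$. Then
$\operatorname{gr}H$ is the bosonized Nichols algebra with degrees $g_r$ and characters
$\chi'_r$ \cite[\S3]{AS1}. Since $b$ is alternating, \eqref{eq:form} holds for the
$\chi'_r$. In particular $\chi'_r\ne1$, so the generators of $\operatorname{gr}H$ lift to
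eigenvectors $z_r\in P_{g_r}(H)$. This proves (a).

Extend $r\mapsto g_r$ and $r\mapsto\chi'_r$ to homomorphisms on $\ZZ^\II$. Suppose that
$0\ne x\in P_{g_\beta}(H)$ is an eigenvector for $\varGamma$ with character $\chi'_\beta$.
By \eqref{eq:prim} and \eqref{eq:form}, one of the following holds:
\begin{itemize}
\item[(i)] $\chi'_\beta=1$ and $x\in\kk(1-g_\beta)$;
\item[(ii)] $x\in\kk z_t$ for some $t\in\II$, and $(\beta,r)=(t,r)$ for all $r\in\II$.
\end{itemize}

(b) Consider the family $(z_i)$; for the other one, reverse the signs. Suppose that some
relation fails. Choose a homogeneous one $p$, of degree $\beta=\sum_ik_i\,i$, with
$x=p((z_i)_i)\neq0$ and with minimal height $\sum k_i\ge2$. Since the Nichols ideal is a
graded coideal, minimality gives $x\in P_{g_\beta}(H)$. The algebra map $\Sc^2$ multiplies
$z_r$ by $q^{-(r,r)}$, so it multiplies $x$ by $q^{-\sum k_i(i,i)}\neq1$. This excludes (i).
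In case (ii) it gives $(t,t)=\sum k_i(i,i)$. Hence $t\in I$ and $k_t=0$. But then
$(\beta,t)\le0<(t,t)$, contradicting (ii).

(c) The left-hand side lies in $P_{g_ig_{\jb}}(H)$, because
$\chi'_{\jb}(g_i)\chi'_i(g_{\jb})=1$. In case (ii), with $\beta=i+\jb$, pairing with $i$
forces $t=i$, and pairing with $\jb$ forces $t=\jb$. So it is zero or of type (i). Finally,
$\chi'_r=\chi'_s$ would give $2(r,s)=(r,r)+(s,s)$ by \eqref{eq:form}. This is impossible for
distinct $r,s$ in the same copy of $I$, and the last claim follows.
\end{proof}

\subsection{Cocycle deformations that are MpQUEA's}

\begin{definition}
Let $\tau$ be a permutation of $I$ and $b$ an alternating bicharacter of $\varGamma$. The
pair $(\tau,b)$ is \emph{admissible} for $\D$ if
\begin{equation}\label{eq:adm}
\chi_i\,b(\cdot,K_i)=\chi_{\tau i}\,b(\cdot,L_{\tau i})\qquad\text{for all }i\in I .
\end{equation}
In this case we denote this character by $\chi'_i$ and put
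$\D^{\tau,b}=(\varGamma,K_i,L_{\tau i},\chi'_i)$.
\end{definition}

This is a datum. Indeed, the left side of \eqref{eq:adm} shows that $(\chi'_j(K_i))$ is a
multiparameter, and using both sides we get
$\chi'_j(K_i)\chi'_i(L_{\tau j})=\chi_{\tau j}(K_i)\chi_i(L_{\tau j})=1$. Computing
$\chi'_j(L_{\tau i})\chi'_i(L_{\tau j})$ from this identity and from the right side of
\eqref{eq:adm} gives $(\alpha_i,\alpha_j)=(\alpha_{\tau i},\alpha_{\tau j})$. So
$\tau\in\Aut(A)$.

\begin{prop}\label{prop:cocycle}
Every $U(\D^{\tau,b})$ is a cocycle deformation of $U(\D)$. Conversely, let $H$ be a
cocycle deformation of $U(\D)$ that acts faithfully on a direct sum of highest weight
modules. Then $H\cong U(\D^{\tau,b})$ for an admissible pair $(\tau,b)$.
\end{prop}

\begin{proof}
Up to relabelling $\bar I$, the Hopf algebra $\Hc(\D^{\tau,b})$ has degrees $g_r$ and
characters $\chi_r\,b(\cdot,g_r)$. So it is the deformation of $\Hc(\D)$ by a bicharacter
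$\sigma_0$ with $\Alt\sigma_0=b$. The first claim follows from \S\ref{par:graded}.

For the converse, use Lemma \ref{lem:lifting}. A highest weight module with generator $v$
is spanned by the vectors $z_{\jb_1}\cdots z_{\jb_m}v$. If the $i$-th row of $(c_{ij})$
were zero, then $z_i$ would skew-commute with every $z_{\jb}$, and so it would kill every
highest weight module. Hence there is a permutation $\tau$ with $c_{i,\tau i}\neq0$ for all
$i$. The condition $\chi'_i\chi'_{\overline{\tau i}}=1$ is \eqref{eq:adm}. By the lemma,
\[
g\mapsto g,\qquad E_i\mapsto z_i,\qquad
F_i\mapsto-c_{i,\tau i}^{-1}\,z_{\overline{\tau i}}\,L_{\tau i}
\]
defines a surjective Hopf algebra map $U(\D^{\tau,b})\to H$. It is injective on each space
of skew-primitive elements by \eqref{eq:prim}, hence injective.
\end{proof}

\begin{para}\label{par:toralcoc}\textbf{Toral cocycles.}
Killing the $E_i,F_i$ gives a Hopf algebra map from $U(\D)$ onto the group algebra of
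$\varGamma/\langle K_iL_i^{-1}\rangle$. A \emph{toral} cocycle is the pull-back $\sigma$ of
a bicharacter of this group. It leaves the products $E_iF_j$ and $F_jE_i$ unchanged, and
$E_i,F_i$ remain eigenvectors for $\varGamma$. So the preceding proof identifies the deformed
algebra with $U(\D^{\id,b})$, where $b=\Alt\sigma|_{\varGamma\times\varGamma}$. Every
admissible pair $(\id,b)$ arises in this way. In particular, the choice
$b(K_i,K_j)=q_{ij}/\check q_{ij}$ deforms $U_{\cq}(\g_D)$ into $U_\bq(\g_D)$, as in
\cite{HPR} and \cite[Theorem 4.2.4]{GG1}.
\end{para}

\section{Comparing the two deformations}

\subsection{Reduction to MpQUEA's}

\begin{prop}\label{prop:both}
Let $H$ be a twist deformation of $U(\D)$, given by $(X,\F,\iota)$. Assume that $H$ is also
a cocycle deformation of $U(\D_1)$ for some datum $\D_1$.
\begin{itemize}
\item[(a)] $H\cong U(\D')$ for some $\D'=\D_1^{\tau,b}$. There is a weight group $X'$ for
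$\D'$ such that $\iota^*:\Oc(\X(\D,X))\to\Oc(\X(\D',X'))$ is a monoidal equivalence.
\item[(b)] If $A$ is of finite type, condition \textup{(T2)} follows from the other
assumptions.
\end{itemize}
\end{prop}

\begin{proof}
(a) Since $\iota$ is injective, (T2) and Proposition \ref{prop:cocycle} give $H=U(\D')$.
Let $S$ be the set of highest weights of the modules $\iota^*V_\lambda$, and $X'$ the group
it generates. The set $S$ is closed under taking constituents. The generators $E_i$ of $H$
act nontrivially, so Lemma \ref{lem:strict} gives a strictly dominant $\varrho'\in S$. Then
$2\varrho'-\alpha'_i\in S$, so $\alpha'_i\in X'$. The group $X'$ separates the points of
$G(H)$ because $\iota$ is injective. Thus $X'$ is a weight group. Finally, $X'\subseteq Y$
and (T2) give $S=X'^+$, so $\iota^*$ is an equivalence.

(b) Each $\iota^*V_\lambda$ is simple and finite-dimensional. It contains an eigenvector
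for $G(H)$, so it is a sum of weight spaces. In the notation of Lemma \ref{lem:lifting},
$\chi'_\beta(g_\beta)=q^{(\beta,\beta)}\neq1$ for $0\ne\beta\in\ZZ^I$. Hence the $\chi'_i$
are independent, and a vector of maximal weight is killed by all $z_i$. The $z_{\ib}$ act
nilpotently, since the $\chi'_{\ib}$ have infinite order. So $\iota^*V_\lambda$ is an
integrable highest weight module. As in (a), we get $H=U(\D')$ and a weight group $X'$
generated by $S$. Both weight data are straight, so Theorem \ref{thm:rigid} applies to
$\iota^*$. It gives $S=f(X^+)=f(X)^+=X'^+$, which is (T2) with $Y=X'$.
\end{proof}

\subsection{The double}

\begin{theorem}\label{thm:double}
Let $A$ be any indecomposable symmetrizable generalized Cartan matrix. For a Hopf algebra
$H$ the following are equivalent.
\begin{itemize}
\item[(a)] $H$ is a twist deformation and a cocycle deformation of $U_{\cq}(\g_D)$.
\item[(b)] $H$ is a toral twist deformation and a toral cocycle deformation of
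$U_{\cq}(\g_D)$.
\item[(c)] $H\cong U_\bq(\g_D)$ for a multiparameter $\bq$ with $\bq(Q_0,Q)=1$.
\end{itemize}
Moreover, a given $U_\bq(\g_D)$ is a twist deformation of $U_{\cq}(\g_D)$ if and only if
$\bq(Q_0,Q)=1$. This holds for all $\bq$ if and only if $\det A\neq0$.
\end{theorem}

\begin{proof}
We have $\chi_\beta(K_i)=\bq(\alpha_i,\beta)$ and
$\chi_\beta(L_i)=\bq(\beta,\alpha_i)^{-1}$, and these two values agree for $\beta\in Q_0$.
So $\bq(Q_0,Q)=1$ means exactly that $\Lambda(\D_\bq)=Q_0$. In particular
$\Lambda(\D_{\cq})=Q_0$.

Suppose that $U_\bq(\g_D)$ is a twist deformation of $U_{\cq}(\g_D)$. The proof of
Proposition \ref{prop:both}(a), with $\D'=\D_\bq$, gives a monoidal equivalence. By
Lemma \ref{lem:chain}, $Q_0/\Lambda(\D_\bq)=0$, that is, $\bq(Q_0,Q)=1$.

(a)$\Rightarrow$(c). By Proposition \ref{prop:both}, $H\cong U(\D_{\cq}^{\tau,b})$. The
elements $K_i,L_{\tau i}$ form a basis of $\varGamma$, so $\D_{\cq}^{\tau,b}\cong\D_\bq$
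for some $\bq$. Now apply the preceding paragraph.

(c)$\Rightarrow$(b). The cocycle is given in \S\ref{par:toralcoc}. For the twist, let $X$
be the group of all characters $\lambda$ of $\varGamma$ with
$\lambda(K_iL_i^{-1})\in q^{2d_i\ZZ}$ for all $i$. It is a weight group for both $\D_{\cq}$
and $\D_\bq$. The alternating bicharacter $\cq/\bq$ descends to $Q/Q_0$, which the
coordinates embed in $\ZZ^I$. The induced map on exterior squares is injective, so the
bicharacter extends to an alternating bicharacter of $\ZZ^I$. Let $\phi=\Alt\psi$ be its
pull-back to $X$. With $\alpha_i$ denoting the roots of $\D_{\cq}$, we have
$\phi(\alpha_j,\alpha_i)=q_{ij}/\check q_{ij}$. Define $f:X\to X$ by
\[
f(\lambda)(K_i)=\phi(\lambda,\alpha_i)\lambda(K_i),\qquad
f(\lambda)(L_i)=\phi(\lambda,\alpha_i)\lambda(L_i).
\]
This homomorphism preserves coordinates. It is bijective, because $\phi$ depends only on
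coordinates. It sends the roots of $\D_{\cq}$ to those of $\D_\bq$. So it is an isomorphism
$\X(\D_{\cq},X)^\psi\cong\X(\D_\bq,X)$, and Proposition \ref{prop:toral} applies.

The implication (b)$\Rightarrow$(a) is clear. Finally, if $\det A=0$, then $n\geq2$ and
$Q_0\neq0$, so some alternating bicharacter of $Q$ is nontrivial on $Q_0\times Q$.
\end{proof}

For example, in affine type the multiparameters form a family of dimension $\binom n2$, and
those that come from twists form a subfamily of dimension $\binom{n-1}2$. For $A_1^{(1)}$
only $\cq$ itself comes from a twist.

\subsection{Regular tori}

Part (a) of the next theorem is a polynomial counterpart of the formal results of
\cite{GG2}. Parts (b) and (c) concern arbitrary twists and cocycles.

\begin{theorem}\label{thm:regular}
Let $\D$ be a regular datum.
\begin{itemize}
\item[(a)] If $\D'$ is a regular datum whose group has the same rank as $\varGamma$, then
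$U(\D')$ is a toral twist deformation of $U(\D)$.
\item[(b)] A Hopf algebra is both a twist deformation and a cocycle deformation of $U(\D)$
if and only if it is isomorphic to $U(\D^{\tau,b})$ for an admissible pair with
$\D^{\tau,b}$ regular. The last condition is automatic if $\det A\neq0$.
\item[(c)] If a twist deformation of $U(\D)$ is a cocycle deformation of some MpQUEA, for
instance of $U(\D)$, then its twist is gauge equivalent to a toral twist.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose vectors $w^1,\dots,w^s\in\ZZ^I$ that give a basis of $\QQ^I$ modulo the column
space of $A$. As the $K_iL_i^{-1}$ are independent, there are characters $\varpi^k$ of
$\varGamma$ with coordinates $w^k$. Let $\bar\varGamma$ be the quotient of $\varGamma$ by
the saturation of $\langle K_iL_i^{-1}\rangle$. It is free, with a basis
$\gamma_1,\dots,\gamma_m$, where $m=\operatorname{rk}\varGamma-n$. The values of the
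$\chi_i$ generate a finitely generated subgroup of $\kk^\times$. Choose $t\in\kk^\times$
with no positive power in this subgroup; a suitable prime number will do. Define characters
$\zeta^1,\dots,\zeta^m$ of $\bar\varGamma$ by $\zeta^k(\gamma_l)=t^{\delta_{kl}}$.

The characters $\chi_i,\varpi^k,\zeta^k$ are independent. Indeed, taking coordinates shows
that a relation involves no $\varpi^k$. The choice of $t$ then shows that it involves no
$\zeta^k$, and the $\chi_i$ are independent. Let $X$ be the free abelian group they
generate. Its coordinates span $\QQ^I$, so it contains a strictly dominant weight. If
$g\in\varGamma$ is killed by $X$, then a positive power of $g$ lies in
$\langle K_iL_i^{-1}\rangle$, by the choice of the $\zeta^k$. That power is trivial because
the coordinates span $\QQ^I$, so $g=1$. Hence $X$ is a weight group.

Construct $X'$ from $\D'$ with the same $w^k$, and identify $X'$ with $X$ by matching the
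bases. This preserves roots and coordinates. So $\kappa_i=K'_i/K_i=L'_i/L_i$ is a character
of $X$, and $\kappa_i(\alpha_j)=q'_{ij}/q_{ij}$ is alternating in $i,j$. Since the
$\alpha_i$ are part of a basis of $X$, there is an alternating bicharacter $\phi=\Alt\psi$
with $\phi(\cdot,\alpha_i)=\kappa_i$. Now apply Proposition \ref{prop:toral}.

(c) Proposition \ref{prop:both} gives an equivalence $\iota^*$ onto $\Oc(\X(\D',X'))$. By
Lemma \ref{lem:chain}, $Q_0/\Lambda(\D')\cong Q_0$. Comparing ranks gives $\Lambda(\D')=0$.
So Theorem \ref{thm:rigid} applies, and $\iota^*\cong\Phi_\psi$ as monoidal functors.
Composing with the forgetful functor shows that $\F$ is gauge equivalent to $\F_\psi$.

(b) The ``if'' part follows from (a) and Proposition \ref{prop:cocycle}. Conversely,
Proposition \ref{prop:both} gives $H\cong U(\D')$ with $\D'=\D^{\tau,b}$, and we have just
seen that $\Lambda(\D')=0$. The coordinate functions are linearly independent on $X$, since
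$X$ separates points and the $K_iL_i^{-1}$ are independent. By Theorem \ref{thm:rigid} they
are independent on $X'$ too. Hence the $K_iL_{\tau i}^{-1}$ are independent, and $\D'$ is
regular.
\end{proof}

In particular, the obstruction in Theorem \ref{thm:double} disappears once the $D_i$ are
adjoined.

\begin{cor}
For every $A$ and every multiparameter $\bq$, the Hopf algebra $U(\D^{\,e}_\bq)$ is both a
toral twist deformation and a toral cocycle deformation of $U(\D^{\,e}_{\cq})$.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:regular}(a) and \S\ref{par:toralcoc}, with $b$ trivial on the $D_i$.
\end{proof}

We end with the Jimbo--Lusztig algebras. Let $A$ be of finite type, let $M$ be a lattice
with $Q\subseteq M\subset\QQ Q$, and fix compatible rational powers of $q$. The algebra
$U_{q,M}(\g)$ is $U(\D_M)$, where $\varGamma=\{K_\gamma\}_{\gamma\in M}$,
$K_i=K_{\alpha_i}=L_i^{-1}$, and $\chi_j(K_\gamma)=q^{(\gamma,\alpha_j)}$.

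\begin{cor}\label{cor:JL}
Up to isomorphism, only finitely many Hopf algebras are both twist deformations and cocycle
deformations of $U_{q,M}(\g)$. They are the $U(\D_M^{\tau,b})$ where $\tau$ is the identity
or, in type $D_4$, has order $3$, and
\[
b(K_\gamma,K_{\gamma'})=q^{(\gamma,\,(\tau-1)(\tau+1)^{-1}\gamma')}\;b_0(\gamma,\gamma')
\]
for an alternating bicharacter $b_0$ of the finite group $M/(1+\tau)Q$. Those with
$\tau\neq\id$ are not toral cocycle deformations of $U_{q,M}(\g)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:regular}(b). Condition \eqref{eq:adm} reads
\[
b(K_\gamma,K_{\beta+\tau\beta})=q^{(\gamma,\tau\beta-\beta)}\qquad(\gamma\in M,\ \beta\in Q).
\]
If $\tau$ has even order, then $\tau\beta=-\beta$ for some $\beta\neq0$, and $\gamma=\beta$
gives $q^{-2(\beta,\beta)}=1$, which is false. So $\tau\in\Aut(A)$ has odd order, which
leaves the stated cases. Then $1+\tau$ is invertible over $\QQ$, and
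$(\tau-1)(\tau+1)^{-1}$ is antisymmetric because $\tau$ is orthogonal. So the stated $b$
are exactly the solutions.

The one-dimensional representations of $U(\D_M^{\tau,b})$ are the characters of
$M/(1+\tau)Q$. In type $D_4$ this group has order $16\,[M:Q]$ for $\tau=\id$, and order
$4\,[M:Q]$ for $\tau$ of order $3$. The last claim follows from \S\ref{par:toralcoc}.
\end{proof}

\begin{rmk}
Neither class of deformations contains the other. The graded algebra $\Hc(\D)$ is a cocycle
deformation of $U(\D)$. It is not a twist deformation, since its elements $z_i$ kill all
highest weight modules.

In the other direction, consider the twisted QUEA $U^\Psi_{q,M}(\g)$ of
\cite[Theorem 5.3.5]{GG1}, defined by an antisymmetric endomorphism $\psi_+$ of $\QQ Q$. It
is an MpQUEA with $K_i=K_{(1+2\psi_+)\alpha_i}$ and $L_i^{-1}=K_{(1-2\psi_+)\alpha_i}$, hence a
toral twist deformation of $U_{q,M}(\g)$ by Theorem \ref{thm:regular}(a). In a cocycle
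deformation of $U_{q,M}(\g)$, the raising and the lowering elements have the same set of
degrees, by Lemma \ref{lem:lifting}. For $U^\Psi_{q,M}(\g)$ this forces the orthogonal map
$(1-2\psi_+)^{-1}(1+2\psi_+)$, which has no eigenvalue $-1$, to permute the simple roots.
Outside type $D_4$ it follows that $\psi_+=0$. So the last displayed isomorphism of
\cite[Theorem 5.3.5]{GG1} fails for general $\Psi$, if the algebra deformed there is read as
the one-parameter algebra. This does not affect the identification of $U^\Psi_{q,M}(\g)$
with an MpQUEA.
\end{rmk}

\begin{rmk}
Two questions remain open here. Outside finite type we have not shown that (T2) follows from
(T1). For $\det A=0$, Theorem \ref{thm:double} determines the Hopf algebras and realizes
each by a toral twist, but it does not assert that every twist producing them is gauge
equivalent to a toral one. We have proved that only for regular data.
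\end{rmk}

\end{document}
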